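\documentclass[prd,amsmath,amssymb,amsfonts,nofootinbib]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Exact boundary of the uniformly ordered phase of a scalar field
on a fuzzy sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the order $\leftrightarrow$ non-uniform transition of the $\Phi^4$
theory on a fuzzy sphere at large matrix size $N$, keeping the full kinetic
term. Let $\mu=2|r|R^2/N^2$ be the squared mass in units of the cutoff. For
every $\mu\ge12$ we prove that the transition lies exactly at
$8\pi|r|/(\lambda N)=(1+\mu)\ln(1+\mu)-\mu\ln\mu$ and is of second order. It
leads to a phase in which the two wells of the potential are unequally filled.
For $\mu\le1$ the same method gives a first order transition, so the order
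changes along the phase boundary. The proofs use a variational formula for the
free energy and a quantitative isoperimetric inequality for projectors.
\end{abstract}

\maketitle

\section{Introduction}

Field theories on non-commutative spaces mix short and long distances
\cite{mrs}. One consequence, predicted by Gubser and Sondhi \cite{gs}, is a
phase with non-uniform order. On the fuzzy sphere \cite{madore} the field is a
finite matrix, and this phase is the one in which its eigenvalues occupy both
wells of the potential \cite{martin,panero}.

The boundary between uniform and non-uniform order has been studied mostly by
simulation. Das, Digal and Govindarajan \cite{ddg} worked with $N\le25$. They
found a first order transition throughout the parameter range they explored,
with $\Tr\Phi$ dropping to zero, and conjectured that meta-stable states are
responsible. Garc\'{\i}a Flores, Martin and O'Connor \cite{gmo} fitted the
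boundary by a straight line. Kov\'a\v{c}ik and O'Connor \cite{ko} reached
$N=127$ near the triple point, and noted that high barriers make this boundary
hard to measure. Analytic studies replace the kinetic term by an approximate
multitrace action \cite{os,poly,tekel1,tekel2}. In the approximation of
\cite{tekel2}, a two-cut solution with unequal fillings is never the preferred
one. We know of no published exact determination of any part of this boundary.

Here we determine it, without approximating the action, when the mass is large
enough on the scale of the cutoff. The result is the closed formula in the
abstract. Along this part of the boundary the transition is \emph{continuous}:
the fraction of eigenvalues in the second well grows linearly from zero, and
$\Tr\Phi$ does not jump. We also show that some lower bound on the mass is
necessary, since at small mass the transition is of first order, as found in
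\cite{ddg}.

The mechanism is condensation of the projector solitons of Gopakumar, Minwalla
and Strominger \cite{gms}, whose fuzzy sphere versions were studied in
\cite{sv,vaidya,ajt}. A soliton costs kinetic energy, but it gains entropy
because it softens a whole row of the matrix. A competition of this kind goes
back to \cite{martin}, and the non-local one-loop kernel that measures the
entropy is familiar from perturbation theory \cite{cms,steinacker}. Our task is
to prove that these two terms give the exact free energy, and that no other
configuration condenses before the dilute soliton gas does.

Section II fixes the scaling and the order parameter. Section III proves the
variational formula and the isoperimetric inequality. Section IV states and
proves the results on the transition, and Section V lists what remains open.

\section{The Model}

Let $L_i$ be the $SU(2)$ generators in the irreducible representation of
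dimension $N$. In the conventions of \cite{ddg}, a hermitian $N\times N$ matrix
$\Phi$ has weight $e^{-S}$ with
\begin{equation}
S(\Phi)=\frac{4\pi}{N}\Tr\!\left[\Phi[L_i,[L_i,\Phi]]
+R^2\left(r\Phi^2+\lambda\Phi^4\right)\right],\qquad r<0<\lambda .
\end{equation}
Put $\Phi=\phi\,\sigma$, where $\phi=\sqrt{-r/2\lambda}$, and define
\begin{equation}
\mu=\frac{2|r|R^2}{N^2},\qquad \beta=\frac{8\pi|r|}{\lambda N}.
\end{equation}
We let $N\to\infty$ with $\mu>0$ fixed and $\beta$ in a compact subset of
$(0,\infty)$. Thus $\lambda R^2$ is of order $N$ and $rR^2$ is of order $N^2$.
The error terms in Section III are uniform for such $\beta$.

We write $\la A,B\ra=\Tr A^\dagger B$. The Hilbert--Schmidt, Schatten-4 and
operator norms are $\|\cdot\|$, $\|\cdot\|_4$ and $\|\cdot\|_\infty$. With
$X_i=2L_i/N$, the rescaled Laplacian is
\begin{equation}\label{K}
K\eta=\frac14\sum_i[X_i,[X_i,\eta]]
=\frac{1-N^{-2}}2\,\eta-\frac12\sum_iX_i\eta X_i .
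\end{equation}
It multiplies the spin $l$ component $\eta^{(l)}$ by $l(l+1)/N^2$, for
$0\le l<N$, so $0\le K\le1$. Up to a constant,
\begin{equation}
S=\beta N^2e(\sigma),\qquad
e(\sigma)=\frac14\la\sigma,K\sigma\ra+\frac{\mu}{16}\|\sigma^2-1\|^2 .
\end{equation}

Let $P=P(\sigma)$ be the projector on the negative eigenspaces of $\sigma$, and
set
\begin{equation}
s=1-2P,\qquad x=\frac{\Tr P}{N},\qquad y=x(1-x)\in[0,\tfrac14].
\end{equation}
Comparing eigenvalues gives
\begin{equation}\label{close}
\|\sigma-s\|^2\le\|\sigma^2-1\|^2\le16\,e(\sigma)/\mu .
\end{equation}
An event holds \emph{typically} if its probability is at least $1-e^{-cN^2}$
for some $c>0$ and all large $N$. We shall see that $e(\sigma)$ is typically
bounded. By (\ref{close}) the eigenvalue distribution of $\sigma$ is then close
to $x\delta_{-1}+(1-x)\delta_{1}$, and
\begin{equation}\label{mag}
\left(\frac{\Tr\Phi}{N\phi}\right)^2=1-4y+o(1),\qquad
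\frac1N\sum_{l\ge1}\|\sigma^{(l)}\|^2=4y+o(1).
\end{equation}
So $y$ is the order parameter. The system is \emph{uniformly ordered} if, for
every $\delta>0$, typically $y<\delta$. It is \emph{non-uniformly ordered} if,
for some $\delta>0$, typically $y>\delta$.

The entropy will be expressed through the Legendre polynomials $\mathsf P_l$ by
\begin{equation}
J_l=\int_0^1\ln\left(1+\frac\mu t\right)\mathsf P_l(1-2t)\,dt .
\end{equation}
In particular
\begin{equation}\label{J}
J\equiv J_0=(1+\mu)\ln(1+\mu)-\mu\ln\mu,\qquad
J_1=\mu\int_0^1\frac{1-t}{t+\mu}\,dt .
\end{equation}
Neumann's formula for the Legendre functions of the second kind gives
$J_l=2\int_0^\mu\mathsf Q_l(1+2v)\,dv$. For $z>1$,
$\mathsf Q_l(z)=\int_0^\infty(z+\sqrt{z^2-1}\cosh\theta)^{-l-1}d\theta$. Hence
the $J_l$ are positive and decrease to zero. We define
\begin{equation}\label{g}
g(\sigma)=Jy-\frac1N\sum_{l\ge1}J_l\|P^{(l)}\|^2\ \le\ Jy,
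\qquad F(\sigma)=\beta e(\sigma)-g(\sigma).
\end{equation}

Two standard facts about the fuzzy sphere will be used \cite{madore,bkv}. First,
for a fixed non-commutative polynomial $w$, $N^{-1}\Tr w(X)\to\int w(u)\,du$,
where $du$ is the normalised measure on $S^2$. Second, the spin $l$ matrices are
the symmetrised expressions $Y(X)$, with $Y$ a homogeneous harmonic polynomial
of degree $l$.

\section{Analytic Technique}

\noindent{\bf Variational formula for the free energy}\\

Let $H_\sigma\eta=K\eta+\frac\mu4\{\sigma,\{\sigma,\eta\}\}$, so that
$H_\sigma\ge K$. We have the exact expansion
\begin{align}
e(\sigma+\eta)&=e(\sigma)+e'(\sigma)\eta+\tfrac14\la\eta,H_\sigma\eta\ra
+\mathcal R,\label{expand}\\
\frac{16}{\mu}\mathcal R&=2\la\sigma^2-1+\{\sigma,\eta\},\eta^2\ra+\|\eta\|_4^4
=2\la(\sigma+\eta)^2-1,\eta^2\ra-\|\eta\|_4^4 .\label{rem}
\end{align}
Note that $\|\eta^2\|=\|\eta\|_4^2$. We first evaluate the Gaussian determinant.

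\begin{lemma}\label{det}
Fix $C$ and let $1/N\le\epsilon_N\to0$. Uniformly on $\{e\le C\}$,
\[
\ln\det(H_\sigma+\epsilon_N)=\ln\det(K+\mu)-2N^2g(\sigma)+o(N^2).
\]
\end{lemma}

\begin{proof}
Extend all operators to complex matrices. The map $\eta\mapsto A\eta B$ has
trace $\Tr A\,\Tr B$ and Hilbert--Schmidt norm $\|A\|\|B\|$. By (\ref{close})
and $K\le1$, both $\|\sigma-s\|$ and $\sum_i\|[X_i,s]\|^2=4\la s,Ks\ra$ are
$O(1)$. Let $D\eta=s\eta s$, so that $D^2=1$. Then $[K,D]$ and
$H_\sigma-K-\mu(1+D)/2$ have Hilbert--Schmidt norm $O(\sqrt N)$, hence trace
norm $O(N^{3/2})$. All these operators have bounded operator norm. For every
polynomial $q$ it follows that
\begin{equation}\label{split}
\Tr q(H_\sigma)=\Tr\frac{1+D}2\,q(K+\mu)+\Tr\frac{1-D}2\,q(K)+o(N^2).
\end{equation}
By uniform approximation this holds for every continuous $q$.

Next we claim that, for continuous $q$,
\begin{equation}\label{FH}
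\frac1{N^2}\Tr Dq(K)=\frac1N\sum_l\hat q_l\|s^{(l)}\|^2+o(1),\qquad
\hat q_l=\int_0^1q(t)\,\mathsf P_l(1-2t)\,dt .
\end{equation}
Both sides are bounded by $\sup|q|$, so it suffices to take $q=(1-2t)^n$. By
(\ref{K}) the left side is then
\[
N^{-2}\sum_{i_1,\dots,i_n}|\Tr sX_{i_1}\cdots X_{i_n}|^2+o(1).
\]
The sum is a rotation invariant quadratic form in $s$ that involves only spins
$l\le n$. By Schur's lemma the expression equals
$N^{-1}\sum_{l\le n}c_l(N)\|s^{(l)}\|^2+o(1)$. On the matrix $Y(X)$ of spin $l$
the form tends to
\[
\iint Y(u)Y(u')(u\cdot u')^n\,du\,du'=\hat q_l\int Y^2\,du,
\]
by the Funk--Hecke formula. So $c_l(N)\to\hat q_l$. Since $\hat q_l=0$ for
$l>n$, (\ref{FH}) follows.

Now take $q(t)=\ln(t+\epsilon)$ in (\ref{split}), with $\epsilon>0$ fixed, and
put $j_\epsilon(t)=\ln(1+\mu/(t+\epsilon))$. This gives
\[
\ln\det(H_\sigma+\epsilon)=\ln\det(K+\mu+\epsilon)
-\tfrac12\Tr(1-D)j_\epsilon(K)+o(N^2).
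\]
The spectrum of $K$ is asymptotically uniform on $[0,1]$. Also
$\|s^{(0)}\|^2=N(1-4y)$, and $s^{(l)}=-2P^{(l)}$ for $l\ge1$. As
$\epsilon\to0$, $j_\epsilon$ converges in $L^1$, so its Legendre coefficients
tend to $J_l$ uniformly in $l$. By (\ref{FH}),
$\frac12N^{-2}\Tr(1-D)j_\epsilon(K)-2g(\sigma)$ therefore tends to zero when
$N\to\infty$ and then $\epsilon\to0$. Finally, $H_\sigma\ge K$ gives
\[
0\le\ln\frac{\det(H_\sigma+\epsilon)}{\det(H_\sigma+\epsilon_N)}
\le\ln\frac{\det(K+\epsilon)}{\det(K+\epsilon_N)}
=N^2\int_0^1\ln(1+\epsilon/t)\,dt+o(N^2),
\]
and the integral vanishes as $\epsilon\to0$.
\end{proof}

The next lemma shows that summing over backgrounds adds no entropy of order
$N^2$. Coverings are used for a similar purpose in the theory of nonlinear large
deviations \cite{cd}.

\begin{lemma}\label{cover}
The set $\{e\le C\}$ can be covered by $e^{o(N^2)}$ closed $\|\cdot\|_4$-balls
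of radius $O(N^{-1/40})$.
\end{lemma}

\begin{proof}
The part of $\sigma$ with spin $l<N^{9/10}$ has norm $O(\sqrt N)$ and lies in a
space of dimension $O(N^{9/5})$. The rest, $h$, satisfies
$\|h\|^2\le4CN^{1/5}$. Write $h=h'+h''$, where $h'$ keeps the
$\lceil\sqrt N\rceil$ eigenvalues of largest modulus. Then
\[
\|h''\|_4^4\le\|h''\|_\infty^2\|h\|^2\le\|h\|^4/\sqrt N=O(N^{-1/10}).
\]
The low spin part and $h'$ are described by $O(N^{9/5}+N^{3/2})$ real parameters
of polynomial size. A net with $\exp O(N^{9/5}\ln N)$ points approximates their
sum to within $1/N$ in $\|\cdot\|$, and hence in $\|\cdot\|_4$.
\end{proof}

For $I\subset[0,\frac14]$, let $I^+$ be its $N^{-1/2}$-neighbourhood, and put
\[
Z(I)=\int_{y\in I}e^{-\beta N^2e(\sigma)}d\sigma,\qquad
Z_0=\int e^{-\beta N^2\la\eta,(K+\mu)\eta\ra/4}d\eta,\qquad
f_N(I)=\inf_{y(\sigma)\in I}F(\sigma).
\]
We write $Z$ and $f_N$ when $I=[0,\frac14]$.

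\begin{proposition}\label{laplace}
For every fixed $T>0$, uniformly in $I$,
\begin{align*}
Z(I)&\le Z_0\exp\left[-N^2\min\{f_N(I^+),T\}+o(N^2)\right],\\
Z(I^+)&\ge Z_0\exp\left[-N^2f_N(I)-o(N^2)\right]\qquad\text{if }f_N(I)\le T .
\end{align*}
\end{proposition}

\begin{proof}
By Lidskii's inequality \cite{bhatia}, the $\ell^4$ distance between the ordered
eigenvalues of two hermitian matrices is at most their $\|\cdot\|_4$ distance.
So the numbers of negative eigenvalues of $\sigma+\eta$ and $s$ differ by at
most $\|\sigma+\eta-s\|_4^4$. With (\ref{close}) this gives
\begin{equation}\label{cont}
y(\sigma+\eta)=y(\sigma)+O(1/N)\qquad\text{if }e(\sigma)\le C,\ \|\eta\|_4\le1 .
\end{equation}

\emph{Tail.} Applying $(v-1)^2\ge(v-1)/N-1/(4N^2)$ to the eigenvalues of
$\sigma^2$ gives
\[
e(\sigma)\ge\frac14\Big\la\sigma,\Big(K+\frac{\mu}{4N}\Big)\sigma\Big\ra
-\frac\mu8 .
\]
Since $\ln\det(K+\mu/4N)=O(N^2)$,
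\begin{equation}\label{tail}
\int_{e>C}e^{-\beta N^2e}\le e^{-\beta N^2C/2}\int e^{-\beta N^2e/2}
\le Z_0\,e^{-N^2(\beta C/2-O(1))},
\end{equation}
where the $O(1)$ does not depend on $C$. Choose $C$ so that this is at most
$Z_0e^{-TN^2}$.

\emph{Upper bound.} Take a ball from Lemma \ref{cover} that meets
$\{e\le C,\ y\in I\}$, and let $\sigma$ minimise $e$ on that ball. Then
$e(\sigma)\le C$, and $y(\sigma)\in I^+$ by (\ref{cont}). Let $\sigma+\eta$ be a
point of the ball with $e(\sigma+\eta)\le C$. The ball is convex, so
$e'(\sigma)\eta\ge0$. Since $\|\eta\|_4=o(1)$, the second form of (\ref{rem})
gives $\mathcal R=o(1)$. Also $N^{-1/2}\|\eta\|^2\le\|\eta\|_4^2=o(1)$. Thus
\[
e(\sigma+\eta)\ge e(\sigma)+\tfrac14\la\eta,(H_\sigma+N^{-1/2})\eta\ra-o(1).
\]
Extend the integral to all $\eta$ and apply Lemma \ref{det}. These points
contribute at most $Z_0\exp[-N^2F(\sigma)+o(N^2)]$. Summing over the balls and
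adding the tail proves the bound.

\emph{Lower bound.} Choose $\sigma$ with $y\in I$ and
$F(\sigma)\le f_N(I)+1/N$. As $g\le J/4$, $e(\sigma)$ is bounded. Let $\eta$ be
Gaussian with weight
$\exp[-\beta N^2\la\eta,(H_\sigma+N^{-1/4})\eta\ra/4]$. Its covariance is at
most $2\beta^{-1}N^{-7/4}$. Adding an independent Gaussian turns it into a GUE
matrix with this variance, and can only increase the mean of the convex function
$\Tr\eta^4$. That mean is therefore $O(N^3N^{-7/2})$. By Markov's inequality the
set $\Omega=\{\|\eta\|_4\le N^{-1/16}\}$ has probability tending to one.

On $\Omega$ we have $y(\sigma+\eta)\in I^+$, and the part of $\mathcal R$ that is
even in $\eta$ is $o(1)$. Pairing $\eta$ with $-\eta$ turns the odd terms of
(\ref{expand}) into a factor $\cosh(\cdot)\ge1$. Hence
\[
Z(I^+)\ge e^{-\beta N^2e(\sigma)-o(N^2)}
\int_\Omega e^{-\beta N^2\la\eta,(H_\sigma+N^{-1/4})\eta\ra/4}\,d\eta ,
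\]
and Lemma \ref{det} completes the proof.
\end{proof}

Since $F(1)=0$, we have $-J/4\le f_N\le0$. The free energy relative to $Z_0$ is
therefore
\begin{equation}\label{free}
\mathcal F_N\equiv-N^{-2}\ln(Z/Z_0)=f_N+o(1).
\end{equation}
Moreover, $y$ typically avoids any set $I$ with $\liminf\,[f_N(I^+)-f_N]>0$.
By (\ref{tail}), $e(\sigma)$ is typically bounded, as stated in Section II.

\vskip0.25cm
\noindent{\bf Isoperimetric inequality}\\

If $\sigma$ is diagonal in the $L_3$ basis, then
\begin{equation}\label{diag}
\la\sigma,K\sigma\ra=N^{-2}\sum_{p=1}^{N-1}p(N-p)(\sigma_{p+1}-\sigma_p)^2 .
\end{equation}
So the projector on the $xN$ highest weights, a polar cap, has
$\la P,KP\ra=y$. We need to know that this is the minimum, and that any
projector of nearly minimal energy has a large dipole moment.

\begin{proposition}\label{iso}
Let $P$ be any projector of rank $k=xN$. Put $y=x(1-x)$, $E=\la P,KP\ra$ and
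$m_i=N^{-1}\Tr PX_i$. Then, for every $N$,
\begin{equation}\label{isoeq}
E\ \ge\ y+\tfrac15\left(y^2-|m|^2\right)_+ .
\end{equation}
\end{proposition}

The bound $E\ge y$ is known for rank one \cite{sv,vaidya}. For general rank it
can also be deduced from Abreu's majorization theorem for the Lieb--Solovej
channel \cite{abreu}. The remainder term is what decides the order of the
transition.

\begin{proof}
Exchanging $P$ and $Q=1-P$ preserves $E$, $y$ and $|m|$, so assume
$0<x\le\frac12$. On $\mathbb C^N\otimes\mathbb C^2$ consider the chirality
operator $\Gamma=\sum_iX_i\otimes\tau_i+1/N$ \cite{bkv}, where the $\tau_i$ are
Pauli matrices. Addition of angular momenta gives $\Gamma^2=1$. Let
$A=P\Gamma P$, acting on the $2k$-dimensional range of $P\otimes1$, and let
$B=Q\Gamma P=\sum_iQX_iP\otimes\tau_i$. Then
\[
A^2+B^\dagger B=1,\qquad\Tr A=2x,\qquad
\|B\|^2=2\sum_i\|QX_iP\|^2=4E .
\]
Let $\psi_p$ be an orthonormal eigenbasis of $A$, with eigenvalues $2t_p-1$, and
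put $E_p=t_p(1-t_p)$. Then
\[
0\le t_p\le1,\qquad\sum_pt_p=k+x,\qquad\sum_pE_p=E,\qquad
B=\sum_{E_p>0}2\sqrt{E_p}\,|\xi_p\ra\la\psi_p|,
\]
with orthonormal $\xi_p$. Let $E_1$ be the largest $E_p$, and define
\[
\delta=1-E_1/E,\qquad V=1-\sum_p(E_p/E)^2\ \ge\ \max\{\delta,\,2\delta(1-\delta)\}.
\]

\emph{Step 1: $E\ge y+Vy^2$.} The sum of the $t_p$ is at distance $x$ from the
integers, so $\sum_p\min(t_p,1-t_p)\ge x$. In particular $E>0$. By continuity
there is $\rho\in(0,1]$ for which the solutions $v_p\in[0,\frac12]$ of
$v_p(1-v_p)=\rho E_p$ sum to exactly $x$. Since $v_p\ge\rho E_p$,
\[
y=x-x^2=\rho E-\sum_{p\ne q}v_pv_q\le\rho E-(\rho E)^2V .
\]
Hence $\rho E\ge y$, and then $E\ge\rho E\ge y+Vy^2$.

\emph{Step 2: $|m|^2\ge(1-8\delta)E^2$ if $\delta\le\frac18$.} For a unit vector
$\psi$ let $n_i(\psi)=\la\psi|1\otimes\tau_i|\psi\ra$, so that $|n(\psi)|\le1$.
Use $\epsilon_{ijl}X_iX_j=2iX_l/N$ and the symmetry of $\Tr PX_iPX_j$ in $i,j$.
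They give $\Tr(BB^\dagger\tau_l)=-\Tr(B^\dagger B\tau_l)=4m_l$, that is,
\begin{equation}\label{dipole}
m=\tfrac12\sum_pE_p\left[n(\xi_p)-n(\psi_p)\right].
\end{equation}
Write $n=n(\xi_1)$, $n'=n(\psi_1)$ and $U=|\xi_1\ra\la\psi_1|$. Let
$\mathrm{Tr}_2$ be the partial trace over $\mathbb C^2$. The orthogonal
projection of $U$ on matrices of the form $M\otimes1$ is
$\frac12(\mathrm{Tr}_2U)\otimes1$. Its squared norm is
$\frac12\|\mathrm{Tr}_2U\|^2=(1+n\cdot n')/4$. The matrix $B$ is orthogonal to
every $M\otimes1$, so the Cauchy--Schwarz inequality gives
\[
4E_1=|\la U,B\ra|^2\le4E\left(1-\frac{1+n\cdot n'}4\right).
\]
Thus $\frac14|n-n'|^2\ge-n\cdot n'\ge1-4\delta$. By (\ref{dipole}),
\[
|m|/E\ge(1-\delta)\sqrt{1-4\delta}-\delta .
\]
The right side is positive, and its square is at least
$(1-2\delta)(1-4\delta)-2\delta\ge1-8\delta$.

\emph{Step 3.} If $\delta\ge\frac18$, then $V\ge\frac7{32}>\frac15$. Otherwise
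Step 2 and $E\ge y$ give
$V\ge\frac74\delta\ge\frac85\delta\ge\frac15(1-|m|^2/y^2)$. In both cases
(\ref{isoeq}) follows from Step 1.
\end{proof}

At finite $\mu$ the field can lower its energy by moving eigenvalues away from
$\pm1$. The next lemma limits this gain.

\begin{lemma}\label{soft}
For every hermitian $\sigma$, with $y$ and $m$ computed from $P(\sigma)$,
\begin{align}
e(\sigma)&\ge\frac{y}{1+8y/\mu}&&\text{for all }\mu>0,\label{soft1}\\
e(\sigma)&\ge y+\frac15\left(y^2-|m|^2\right)_+-\frac{9y^2}{4\mu}
&&\text{for }\mu\ge12.\label{soft2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $y>0$. Let $a$ be the smallest non-negative eigenvalue of $\sigma$
and $-b$ the largest negative one. In an eigenbasis of $\sigma$,
\[
\la\sigma,K\sigma\ra=\frac14\sum_{i,p,q}(\sigma_p-\sigma_q)^2|(X_i)_{pq}|^2
\ge(a+b)^2E .
\]
Let $\bar E\ge y$ be the right side of (\ref{isoeq}). Then
\begin{equation}\label{ab}
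e(\sigma)\ge\frac{\bar E}4(a+b)^2+\frac\mu{16}\left[(a^2-1)^2+(b^2-1)^2\right].
\end{equation}
With $h=(a+b)/2$, this is at least $yh^2+\frac\mu8(1-h)^2$. Minimising over $h$
gives (\ref{soft1}).

Now let $\mu\ge12$, and note that $\bar E\le\frac{21}{20}y<\frac13$. Put
$v=1-(a^2+b^2)/2$ and $w=(a^2-b^2)/2$. The right side of (\ref{ab}) equals
\[
\bar E\left[1-v-\frac{w^2}{(a+b)^2}\right]+\frac\mu8(v^2+w^2).
\]
If $a+b\ge1$, the coefficient of $w^2$ is positive, and minimising over $v$
gives $e\ge\bar E-2\bar E^2/\mu$. If $a+b<1$, then $v>\frac12$, and the
potential term alone gives $e\ge\mu/32>\bar E$. Since $2(21/20)^2<9/4$,
(\ref{soft2}) follows.
\end{proof}

\section{Results and discussion}

\noindent{\bf Order $\leftrightarrow$ non-uniform transition}\\

For $\mu\ge12$ define
\begin{equation}
\kappa=\min\{J/5,\ 3J_1\}-\frac{9J}{4\mu}.
\end{equation}
This number is positive. Indeed $9/(4\mu)\le\frac3{16}<\frac15$. Also $J/\mu$ is
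decreasing and $J(12)<1+\ln13<4$, so $9J/(4\mu)<\frac34$, whereas (\ref{J})
gives $3J_1\ge3\mu/(2+2\mu)>1$.

\begin{theorem}\label{main}
Let $\mu\ge12$. The transition is at
\[
\beta_c=J=(1+\mu)\ln(1+\mu)-\mu\ln\mu
\]
and is of second order. More precisely:

(a) If $\beta\ge J$, the system is uniformly ordered and $\mathcal F_N\to0$.

(b) If $\beta<J$, it is non-uniformly ordered. For every $\delta>0$, typically
\begin{equation}\label{ybounds}
\frac{J-\beta}{4J}-\delta\ \le\ y\ \le\ \frac{J(J-\beta)}{\kappa\beta}+\delta ,
\end{equation}
and the free energy satisfies
\begin{equation}\label{fbounds}
-\frac{J(J-\beta)^2}{4\kappa\beta}-o(1)\ \le\ \mathcal F_N\ \le\
-\frac{(J-\beta)^2}{4J}+o(1).
\end{equation}
\end{theorem}

The upper bound on the free energy comes from a gas of small solitons. It holds
at every mass.

\begin{lemma}\label{gas}
For all $\mu>0$ and $\beta<J$, $\ \limsup f_N\le-(J-\beta)^2/(4J)$.
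\end{lemma}

\begin{proof}
Take finitely many disjoint closed caps on $S^2$, with centres $n_p$, each of
area fraction $a<\frac12$. Let $\chi$ be the indicator function of their union
and $\bar x$ its area fraction. Let $P_p$ be the spectral projector of
$n_p\cdot X$ for $[1-2a,\infty)$, and put $\sigma=1-2\sum_pP_p$.

These projectors are almost orthogonal. Disjointness allows us to choose $h$
with $\frac12|n_p+n_q|<h<1-2a$ for all $p\ne q$. Let $P_p^+\ge P_p$ be the
spectral projector for $[h,\infty)$. Our representation is the $(N-1)$-th
symmetric power of $\mathbb C^2$, so for $\theta>0$
\begin{align*}
\|P_p^+P_q^+\|_\infty&\le e^{-\theta hN}
\|e^{\theta n_p\cdot L}e^{\theta n_q\cdot L}\|_\infty
=e^{-\theta hN}
\|e^{\theta n_p\cdot\tau/2}e^{\theta n_q\cdot\tau/2}\|_\infty^{N-1}\\
&=\exp\left[-\theta hN+(N-1)\left(\tfrac12\theta|n_p+n_q|+O(\theta^2)\right)\right].
\end{align*}
For small fixed $\theta$ this is exponentially small in $N$. Hence $\sum_pP_p$
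is exponentially close to $P(\sigma)$, and $\|\sigma^2-1\|\to0$. For large $N$
the matrix $KP_p$ is supported in the range of $P_p^+$. So the cross terms in
the kinetic energy also tend to zero, and (\ref{diag}) gives
$e(\sigma)\to\bar x(1-a)$.

The spectrum of $n_p\cdot X$ is asymptotically uniform on $[-1,1]$.
Approximating the step function by polynomials in $L^2$ shows that
$N^{-1}\Tr P(\sigma)Y(X)\to\int\chi Y\,du$ for each harmonic $Y$. Since
$J_l\to0$,
\[
g(\sigma)\to J\bar x(1-\bar x)-\sum_{l\ge1}J_l\|\chi^{(l)}\|_{L^2}^2 .
\]

Fix $x\in(0,\frac12)$ and let $a\to0$. We can arrange the caps so that $\chi$
converges weakly to the constant $x$. To do so, cut the sphere into small
patches and use a nearly square grid of much smaller caps in each. The caps are
disjoint because $x$ is less than the square packing density $\pi/4$. Then
$\bar x\to x$, and the last sum tends to zero, again because $J_l\to0$. Thus
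\[
\limsup f_N\le\beta x-Jx(1-x).
\]
The choice $x=(J-\beta)/(2J)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Tr X_iX_j=\delta_{ij}N(1-N^{-2})/3$, we have $\|P^{(1)}\|^2\ge3N|m|^2$.
Dropping the terms $l\ge2$ in (\ref{g}) gives $g\le Jy-3J_1|m|^2$. With
(\ref{soft2}) we obtain, for every $\sigma$ and $N$,
\begin{equation}\label{key}
Je-g\ \ge\ \frac J5\left(y^2-|m|^2\right)_++3J_1|m|^2-\frac{9J}{4\mu}y^2
\ \ge\ \kappa y^2 .
\end{equation}
If $\beta\ge J$, then $F\ge\kappa y^2$ and $f_N=0$. Proposition \ref{laplace}
gives (a).

If $\beta<J$, then (\ref{key}) and $g\le Jy$ give
\begin{equation}\label{landau}
F=\frac\beta J(Je-g)-\Big(1-\frac\beta J\Big)g
\ \ge\ \frac{\beta\kappa}Jy^2-(J-\beta)y .
\end{equation}
Minimising over $y$ and using Lemma \ref{gas} and (\ref{free}) proves
(\ref{fbounds}). Below the interval (\ref{ybounds}), the right side of
(\ref{landau}) exceeds $-(J-\beta)^2/(4J)+(J-\beta)\delta$. Above it, the right
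side is positive. By Lemma \ref{gas}, $F-f_N$ is bounded below by a positive
constant in both regions for large $N$. Proposition \ref{laplace} shows that $y$
typically avoids them.
\end{proof}

The reference free energy $-N^{-2}\ln Z_0$ equals $\frac12\ln\beta$ plus a term
independent of $\beta$. So (\ref{fbounds}) says that any large $N$ limit of the
free energy is differentiable at $\beta_c$, but not twice differentiable. By
(\ref{ybounds}) and (\ref{mag}), $|\Tr\Phi|/(N\phi)$ falls linearly from $1$.
Just below $\beta_c$ both wells thus hold a positive fraction of the
eigenvalues, and the fractions differ. This non-uniform phase has
$\Tr\Phi\ne0$, unlike those reported in \cite{ddg}.

Inequality (\ref{key}) explains the continuity. Solitons can lower their energy
by merging into one cap. But a cap has a dipole moment, and at large mass the
entropy that this costs outweighs the energy gained by smoothing its edge.

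\vskip0.25cm
\noindent{\bf Meta-stable states}\\

At smaller mass the line $\beta=J$ still controls the local stability of uniform
order. However, a domain with a smooth wall can now take over before that line
is reached.

\begin{theorem}\label{second}
(a) For every $\mu>0$, the system is non-uniformly ordered if $\beta<J$, and
uniformly ordered if $\beta>J(1+2/\mu)$.

(b) For every $\mu>0$ and $\beta>J$, the uniform state is protected by a barrier
of order $N^2$. If $0<y_1<y_2<\frac\mu8(\beta/J-1)$, there is $c>0$ such that
$Z([y_1,y_2])\le e^{-cN^2}Z([0,y_1))$ for large $N$.

(c) For $\mu\le1$ the transition is of first order. There are $y_*>0$ and
thresholds $\beta_N\le J(1+2/\mu)$, with
$\liminf\beta_N\ge\frac32\sqrt\mu>J$, such that for every $\delta>0$ the system
is uniformly ordered when $\beta\ge\beta_N+\delta$, while typically $y\ge y_*$
when $\beta\le\beta_N-\delta$. The jump $y_*$ does not depend on $\delta$.
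\end{theorem}

\begin{proof}
By (\ref{soft1}) and (\ref{g}),
\begin{equation}\label{barrier}
F\ge y\left[\frac{\beta}{1+8y/\mu}-J\right].
\end{equation}
With $F(1)=0$ and Proposition \ref{laplace}, this proves (b) and the second
claim in (a). The first claim follows from Lemma \ref{gas} and $F\ge-Jy$.

For (c), take the diagonal matrix $\sigma_p=w(p-N/2+\theta)$, where
$w(z)=\tanh(\sqrt\mu\,z)$. Average over $\theta\in[0,1]$, and use (\ref{diag}),
$p(N-p)\le N^2/4$ and the Cauchy--Schwarz inequality. For some $\theta$ we get
\[
e(\sigma)\le\frac1{16}\int_{\mathbb R}\left[w'^2+\mu(1-w^2)^2\right]dz
=\frac{\sqrt\mu}6 .
\]
This state has $y\to\frac14$. Since $\sum_{l\ge1}\|P^{(l)}\|^2=Ny$, it also has
$g\ge(J-J_1)y$. The function $J-J_1=2\int_0^1t\ln(1+\mu/t)\,dt$ is concave in
$\mu$, and equals $0$ at $\mu=0$ and $1$ at $\mu=1$. So $J-J_1\ge\mu$, and
\begin{equation}\label{wall}
F(\sigma)\le\frac{\sqrt\mu}6(\beta-\beta_0)+o(1),\qquad
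\beta_0=\frac32\sqrt\mu .
\end{equation}

Next, $J<\beta_0$. For $n\ge1$ we have $\ln(1+n)\ge n\ln(1+1/n)$, because the
two sides agree at $n=1$ and the derivative of the right side is at most
$1/(n^2+n)$. Taking $n=1/\mu$ gives $2\mu\,dJ/d\mu\ge J$. Hence $J/\sqrt\mu$ is
non-decreasing on $(0,1]$, and is at most $2\ln2<\frac32$.

Fix $\beta_1\in(J,\beta_0)$. By (\ref{barrier}) there is $y_0\in(0,\frac14)$ such
that $\beta_1e\ge g$ whenever $y\le y_0$. Define
\[
\beta_N=\sup\{g(\sigma)/e(\sigma):\ y(\sigma)\ge y_0\}.
\]
By (\ref{soft1}), $e\ge y/(1+2/\mu)$, so $\beta_N\le J(1+2/\mu)$. The state
above gives $\liminf\beta_N\ge\beta_0$. For large $N$ there are three cases, and
we apply Proposition \ref{laplace} in each.

If $\beta\ge\beta_N+\delta$, then $F\ge\delta e\ge\delta y/(1+2/\mu)$
everywhere, and the order is uniform.

If $\beta_1\le\beta\le\beta_N-\delta$, some $\sigma$ with $y\ge y_0$ has
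$F\le-\delta e/2\le-\delta y_0/(2+4/\mu)$. Since $F\ge0$ for $y\le y_0$,
typically $y\ge y_0/2$.

If $\beta\le\beta_1$, then (\ref{wall}) gives $f_N\le-c_0+o(1)$ with
$c_0=(\beta_0-\beta_1)\sqrt\mu/6$. Since $F\ge-Jy$, typically $y\ge c_0/(2J)$.

We take $y_*=\min\{y_0/2,\,c_0/(2J)\}$.
\end{proof}

For $\mu\le1$ and $J<\beta<\frac32\sqrt\mu$, the uniform state is thus no longer
dominant but is still surrounded by a barrier of order $N^2$. This is the
connection between meta-stability and a first order transition that was
conjectured in \cite{ddg}. The coexistence seen there at $N=25$, $R=10$,
$r=-0.75$ has $\mu=0.24$, which is within the range of part (c).

\vskip0.25cm
\noindent{\bf Phase diagram}\\

In the original couplings, the large $N$ boundary for $|r|R^2\ge6N^2$ is
\begin{equation}\label{line}
\frac{\lambda R^2}{4\pi N}=\frac{\mu}{(1+\mu)\ln(1+\mu)-\mu\ln\mu},
\qquad\mu=\frac{2|r|R^2}{N^2},
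\end{equation}
with uniform order at smaller $\lambda$. For the action
$\Tr(\Phi[L_i,[L_i,\Phi]]+b\Phi^2+c\Phi^4)$ of \cite{gmo,ko}, the same line is
$c/N^2=\mu/J(\mu)$ with $\mu=2|b|/N^2$. At large mass
$J=1+\ln\mu+O(1/\mu)$, so the boundary bends logarithmically. It is also a
function of $|b|/N^2$, and not of $|b|/N^{3/2}$. The straight lines fitted in
\cite{gmo,ko} therefore cannot be continued into this regime.

\section{Conclusions}

When $rR^2\sim N^2$ and $\lambda R^2\sim N$, the large $N$ free energy of the
fuzzy sphere model is the minimum of the classical action plus an explicit
one-loop term. Combined with the isoperimetric inequality (\ref{isoeq}), this
gives the boundary (\ref{line}) of the uniform phase exactly for all $\mu\ge12$.
There the transition is continuous, the order parameter $y$ has exponent one,
and the neighbouring phase has unequally filled wells. The first order behaviour
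seen in simulations holds for $\mu\le1$ but not along the whole boundary.

We have not determined the order for $1<\mu<12$, and neither constant is
optimised. Nor have we shown that $\beta_N$, or $\mathcal F_N$ inside the
non-uniform phase, converges. The soliton gas suggests that
$|\Tr\Phi|/(N\phi)\to\beta/J$ just below the continuous transition, but we have
proved only the two-sided bounds (\ref{ybounds}). The transition to disorder and
the triple point lie outside the scaling considered here.

\end{document}
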